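\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
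\newcommand{\step}[2]{\par\medskip\noindent\emph{Step} #1 (\emph{#2}).}

\begin{document}

\title[The random Poincar\'e--Birkhoff Theorem]
{A short proof of the random Poincar\'e--Birkhoff Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Pelayo and Rezakhanlou that a
stationary random area-preserving twist of the strip has infinitely many fixed
points almost surely. It combines Birkhoff's argument of 1913 with Poincar\'e
recurrence, and needs no isotopy, smoothness, moment or ergodicity hypothesis.
We also prove their statement on the types of the fixed points, without
monotonicity, after correcting one clause which is false as written.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper deduces the random Poincar\'e--Birkhoff Theorem of Pelayo and
Rezakhanlou \cite[Theorem~1]{PR} from one inequality about a single,
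non-random, map.\footnote{Statements and numbering from \cite{PR} are those of
the arXiv version.}

The classical theorem provides two geometrically distinct fixed points for an
area-preserving map of the strip $\cS:=\bR\times[-1,1]$ which commutes with a
horizontal translation and moves the boundary lines in opposite directions.
Poincar\'e \cite{Po} conjectured it, and Birkhoff \cite{Bi1,Bi2} proved it by
pushing the map slightly upwards and following an orbit across the strip.
Modern accounts of this method are due to Brown--Neumann \cite{BN} and
Le~Calvez--Wang \cite{LW}. For proofs through Brouwer theory see Franks
\cite{Fr} and Yu--Xia \cite{YX}.

Pelayo and Rezakhanlou replaced periodicity by stationarity. Their proof first
makes an isotopy area-preserving, by Moser's method and the spectral theorem for
stationary processes. It then factors the map into monotone twists, forms a
generating function in the manner of Chaperon \cite{Ch}, and studies its
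critical points in four cases, according to the number of factors. Their sequel
\cite{PR2} in higher dimensions also rests on generating functions.

We return to Birkhoff's method, which makes these constructions unnecessary. The
method uses compactness of the annulus twice: to find a push which creates no
fixed points, and to know that the total area is finite. On the strip we push
each vertical segment by half of the least displacement on it, and we count area
in a finite window. The error in the count depends only on the two ends of the
window, and recurrence supplies arbitrarily long windows for which it stays
bounded.

\subsection{Set up}

Let $(\Omega,\cF,\bP)$ be a probability space and let $(\tau_a)_{a\in\bR}$ be a
group of measure-preserving transformations of it. A measurable map
$\bar F\colon\Omega\times[-1,1]\to\cS$ defines a family $F$ of maps
\[
F_\omega\colon\cS\to\cS,\qquad F_\omega(q,p):=(q,0)+\bar F(\tau_q\omega,p).
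\]
We write $\ell_\pm:=\bR\times\{\pm1\}$ and $V_q:=\{q\}\times[-1,1]$, and we call
$q$ the abscissa of the point $(q,p)$.

\subsection{Definitions}

\begin{definition}
A \emph{twist} is an area-preserving homeomorphism $f=(Q,P)$ of $\cS$ such that
$f(\ell_\pm)=\ell_\pm$ and $\pm(Q(q,\pm1)-q)>0$ for all $q$. The family $F$ is a
\emph{random twist} if $F_\omega$ is a twist for almost every $\omega$.
\end{definition}

The \emph{displacement} of a twist $f$ is the vector field $v(z):=f(z)-z$. Its
zero set is denoted by $\Fix(f)$, and we put
\[
m(q):=\min_{V_q}|v|,\qquad M(q):=\max_{V_q}|v|.
\]
The \emph{index} $\ind(z)$ of an isolated fixed point $z$ is the winding number
of $v$ along a small counterclockwise circle around $z$.

\begin{definition}\label{def:rec}
A twist is \emph{recurrent} if there are numbers $a_j\to+\infty$ such that
$v(q+a_j,p)\to v(q,p)$ uniformly on compact subsets of $\cS$.
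\end{definition}

\subsection{Theorems}

\begin{theoremL}\label{thm:random}
Let $F$ be a random twist. Almost surely, $F_\omega$ has infinitely many fixed
points. If $F_\omega$ is almost surely a ${\rm C}^1$ diffeomorphism, then almost
surely it has infinitely many fixed points with $\tr {\rm D}F_\omega\geq2$ and
infinitely many with $\tr {\rm D}F_\omega\leq2$.
\end{theoremL}

This follows from two deterministic results.

\begin{theoremL}\label{thm:ineq}
Let $f$ be a twist which has no fixed points or, more generally, only isolated
fixed points of index zero. Then for all $a<b$,
\begin{equation}\label{eq:main}
\int_a^b m(q)\,{\rm d}q\leq 8\max\{M(a),M(b)\}.
\end{equation}
\end{theoremL}

\begin{theoremL}\label{thm:rec}
Every recurrent twist has infinitely many fixed points. If all of them are
isolated, then infinitely many have positive index and infinitely many have
negative index.
\end{theoremL}

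Let us compare Theorem~\ref{thm:random} with \cite[Theorem~1]{PR}. There $\bP$
is ergodic, and $F$ is a random twist by diffeomorphisms which has finite second
moments, uniformly bounded derivatives, and a suitably normalized stationary
isotopy to the identity. The assertions are that almost surely $F_\omega$ has:
\begin{enumerate}[(i)]
\item infinitely many fixed points;
\item if $F$ is monotone (that is, $Q$ is monotone in $p$), infinitely many of
\emph{positive type}, meaning that ${\rm D}F_\omega$ has positive eigenvalues;
\item if $F$ is monotone, infinitely many of \emph{negative type}, meaning that
${\rm D}F_\omega$ has negative eigenvalues.
\end{enumerate}
Since $\det {\rm D}F_\omega=1$, positive type is equivalent to trace $\geq2$. So
Theorem~\ref{thm:random} contains (i) and (ii). Negative type is equivalent to
trace $\leq-2$, and with this meaning (iii) is false.

\begin{example}\label{ex:shear}
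The shear $F_\omega(q,p)=(q+p,p)$, with the isotopy $(q+tp,p)$, is monotone and
satisfies all the hypotheses of \cite[Theorem~1]{PR}. Its derivative has trace
$2$ everywhere, so no fixed point is of negative type. Nor is there such a point
for any twist whose derivative is uniformly close to that of the shear.
\end{example}

\begin{remark}
The correct form of (iii) is the bound trace $\leq2$ of
Theorem~\ref{thm:random}, and this is also what the argument in \cite{PR}
yields. The points called negative there come from local maxima of
$\psi(q)=\cG(q,q)$, where $\cG$ is a generating function with $\cG_{qQ}<0$, and
the computation in \cite[Theorem~4.4]{PR} gives
$\tr {\rm D}F_\omega-2=\psi''/|\cG_{qQ}|$. By Example~\ref{ex:shear}, neither
trace inequality in Theorem~\ref{thm:random} can be made strict. If all fixed
points are hyperbolic, then trace $\leq 2$ forces trace $<-2$, and (iii) holds
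as written. Finally, \cite{PR} also counts the inverse of a monotone twist as
monotone. Inversion changes neither the fixed points nor the traces at them, so
that case is covered too.
\end{remark}

\begin{remark}
The plan of the proof of Theorem~\ref{thm:ineq} (a vertical push, an invariant
curve crossing the strip, and two incompatible computations of an angle) is
Birkhoff's \cite{Bi1}. A push which depends on $q$ and vanishes at the fixed
points is used by Brown and Neumann \cite{BN}, whose proof is the closest to
ours. The deformation of chords in Step~4 is also familiar from Hopf's proof of
the Umlaufsatz \cite{Ho}. What we add is the choice $m/2$ for the push, the
count in a window which gives \eqref{eq:main} without periodicity, and the
observation that recurrence is then enough.
\end{remark}

Section~\ref{sec:calc} lists the textbook facts on winding numbers that we use.
Sections~\ref{sec:ineq}, \ref{sec:rec} and \ref{sec:random} prove
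Theorems~\ref{thm:ineq}, \ref{thm:rec} and \ref{thm:random}, in this order. The
Appendix treats periodic and almost periodic twists. No result of \cite{PR} is
used, and we do not reprove its factorization theorem.

\section{Calculus of the displacement}\label{sec:calc}

Let $f$ be a twist. On $\ell_\pm$ the vector $v$ is a positive multiple of
$(\pm1,0)$, so all fixed points are interior. The maps $q\mapsto Q(q,\pm1)$ are
homeomorphisms of $\bR$ without fixed points, hence increasing. The functions
$m$ and $M$ are continuous. Moreover
\begin{equation}\label{eq:m2}
0\leq m<2,
\end{equation}
because the horizontal component of $v$ vanishes at some point $(q,p)$ of $V_q$
with $|p|<1$, and there $|v|=|P-p|<2$.

If all fixed points are isolated, then each compact set contains finitely many.
We use two standard properties of planar vector fields (see e.g.\ \cite{Fu}).
\begin{enumerate}[(P.1)]
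\item If all zeros of $v$ are isolated, then the winding number of $v$ along a
loop $c$ in $\cS\setminus\Fix(f)$ is $\sum_{z\in\Fix(f)} n(c,z)\ind(z)$, where
$n(c,z)$ is the winding number of $c$ around $z$. In particular, if all indices
vanish, then $v$ has a continuous real-valued argument on
$\cS\setminus\Fix(f)$.
\item If $v$ is ${\rm C}^1$, then a zero at which $\det {\rm D}v\neq0$ is
isolated, and its index is the sign of $\det {\rm D}v$.
\end{enumerate}

\begin{lemma}\label{lem:trace}
Let the twist $f$ be a ${\rm C}^1$ diffeomorphism. Then $\tr {\rm D}f=2$ at
non-isolated fixed points, $\tr {\rm D}f\leq2$ at those of positive index, and
$\tr {\rm D}f\geq2$ at those of negative index.
\end{lemma}

\begin{proof}
We have $|\det {\rm D}f|=1$, and on $\ell_+$ we have $P_q=0$ and
$Q_q,P_p\geq0$. Hence $\det {\rm D}f=1$ on $\cS$, and
$\det {\rm D}v=\det({\rm D}f-I)=2-\tr {\rm D}f$. Now apply (P.2).
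\end{proof}

\section{Proof of Theorem \ref{thm:ineq}}\label{sec:ineq}

A continuous argument $\theta$ of $v$ on $\cS\setminus\Fix(f)$ is constant on
each of the lines $\ell_\pm$. We denote these constants by $\theta(\ell_\pm)$.

\begin{prop}\label{prop:angle}
Let $f$ be a twist, and let $\theta$ be a continuous argument of $v$ on
$\cS\setminus\Fix(f)$. If \eqref{eq:main} fails for some $a<b$, then
$\theta(\ell_+)-\theta(\ell_-)=-\pi$.
\end{prop}

\begin{proof}
Adding a multiple of $2\pi$, we may assume that $\theta(\ell_-)=\pi$. We show in
four steps that $\theta(\ell_+)=0$.

\step{1}{Pushing upwards}
Extend $f$ to a homeomorphism of $\bR^2$ by $f(q,p):=(Q(q,\pm1),p)$ for
$\pm p\geq1$. On these half-planes $v(q,p)=v(q,\pm1)$, and we extend $\theta$ to
them by the constants $\theta(\ell_\pm)$. Set $\e:=m/2$, so that $0\leq\e<1$ by
\eqref{eq:m2}. For $s\in[0,1]$ define homeomorphisms of $\bR^2$ by
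\[
T_s(q,p):=(q,\,p+s\e(q)),\qquad g_s:=T_s\circ f,\qquad g:=g_1.
\]
A point $(q,p)$ is fixed by $g_s$ if and only if $v(q,p)=(0,-s\e(q))$. Since
$|v(q,p)|\geq2\e(q)$, this holds if and only if $v(q,p)=0$. Thus
$\Fix(g_s)=\Fix(f)$ for all $s$. By homotopy lifting, $g_s(z)-z$ has a
continuous argument $\Theta(z,s)$ on $(\bR^2\setminus\Fix(f))\times[0,1]$ with
$\Theta(\cdot,0)=\theta$.

Let $H:=\{p<-1\}$ and $K:=\{p\geq1\}$. Then
\begin{equation}\label{eq:HK}
g(K)\subset K,\qquad g(H)=H\sqcup D,\quad\text{where }
D:=\{-1\leq p<-1+\e(q)\}.
\end{equation}

\step{2}{Some forward orbit of $g$ goes from $\ell_-$ to $K$}
Suppose not. For $n\geq0$ the connected set $g^{-n}(K)$ contains $K$ and misses
$\ell_-$, so it misses $H$. Therefore
\[
U:=\Big(\bigcup_{n\geq0}g^n(H)\Big)\setminus H
\]
is contained in $\cS$. By \eqref{eq:HK} the union is increasing, hence
$g$-invariant. It follows that $D\subset U$ and $g(U)=U\setminus D$.

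Put $r:=\max\{M(a),M(b)\}$ and
\[
B:=[a,b]\times[-1,1],\qquad B':=[a-r,b+r]\times[-1,1].
\]
The map $f$ sends the vertical sides of $B$ into $B'$, and each horizontal side
onto the segment between the images of its endpoints. So
$f(\partial B)\subset B'$. The abscissa attains its extrema over $f(B)$ on
$\partial f(B)=f(\partial B)$, and hence $f(B)\subset B'$. As $T_1$ preserves
abscissas and $g(U)=U\setminus D\subset\cS$, the sets $g(U\cap B)$ and $D\cap B$
are disjoint subsets of $U\cap B'$. Both $f|_\cS$ and $T_1$ preserve area, so
\[
\area(U\cap B)+\int_a^b\e(q)\,{\rm d}q\;\leq\;\area(U\cap B')
\;\leq\;\area(U\cap B)+4r.
\]
This gives \eqref{eq:main}, contrary to our assumption.

\step{3}{A simple arc across the strip}
Let $(x_0,-1)$ be a point whose forward orbit enters $K$. Write
$h(q):=Q(q,-1)$, and for $t\in[0,1]$ set
\[
x(t):=(1-t)x_0+t\,h(x_0),\qquad \gamma(t):=\big(x(t),\,-1+t\,\e(x(t))\big).
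\]
Since $\gamma(1)=g(\gamma(0))$, the rule $\gamma(t+1)=g(\gamma(t))$ extends
$\gamma$ to a continuous curve $\bR\to\bR^2$.

This curve is injective. Indeed, $\gamma([0,1])$ lies in the region
$\{p\leq-1+\e(q)\}$, which $g^{-1}$ maps into itself by the formula
$g^{-1}(q,p)=(h^{-1}(q),p-\e(q))$. So for $t\in[0,1]$ and $n\geq0$ the abscissa
of $\gamma(t-n)$ is $h^{-n}(x(t))$. It is strictly decreasing in $t$, because
$h(x_0)<x_0$ and $h$ is increasing. Thus the abscissa of $\gamma$ is strictly
decreasing on $(-\infty,1]$. Any coincidence $\gamma(t)=\gamma(t')$ can be moved
into this range by a power of $g^{-1}$, so $t=t'$. In particular $\gamma$
contains no fixed point of $g$.

By \eqref{eq:HK}, $g$ maps the complement of $H$ into itself, so
$\gamma(t)\notin H$ for $t\geq0$. Let $L$ be the first positive time at which
$\gamma$ meets $K$. Then $L>1$ because $\e<1$, and
\[
\gamma(0)\in\ell_-,\qquad\gamma([0,L])\subset\cS,\qquad\gamma(L)\in\ell_+.
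\]

\step{4}{Following the angle}
The chord $\gamma(t)-\gamma(u)$ does not vanish on the convex set
$\{0\leq u<t\leq L\}$. So it has a continuous argument $\varphi(u,t)$ there,
which we choose with $\varphi(0,1)=\Theta(\gamma(0),1)$. Then
\begin{equation}\label{eq:match}
\varphi(u,u+1)=\Theta(\gamma(u),1)\qquad\text{for }0\leq u\leq L-1,
\end{equation}
since both sides are continuous arguments of $g(\gamma(u))-\gamma(u)$.

Let $z_s:=g_s^{-1}(\gamma(L))=f^{-1}(T_s^{-1}(\gamma(L)))$. These points lie in
$\cS$, and they are not fixed because $\gamma(L)$ is not. We have
$z_1=\gamma(L-1)$ and $z_0\in\ell_+$. Now run through the following four paths
of vectors.
\[
\begin{array}{llll}
 &\text{vector}&\text{argument}&\text{parameter}\\[2pt]
(1)\quad& g_s(\gamma(0))-\gamma(0)\qquad&\Theta(\gamma(0),s)\qquad
   & s\text{ from }0\text{ to }1\\
(2)& \gamma(t)-\gamma(0)&\varphi(0,t)& t\text{ from }1\text{ to }L\\
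(3)& \gamma(L)-\gamma(u)&\varphi(u,L)& u\text{ from }0\text{ to }L-1\\
(4)& \gamma(L)-z_s&\Theta(z_s,s)& s\text{ from }1\text{ to }0
\end{array}
\]
By \eqref{eq:match} the four arguments join into one continuous function, which
starts at $\theta(\ell_-)=\pi$ and ends at $\theta(\ell_+)$. In (1) and (2) the
vector goes from a point of $\ell_-$ to a point of $\cS$. In (3) and (4) it goes
from a point of $\cS$ to a point of $\ell_+$. Its vertical component is
therefore never negative, so the argument stays in $[0,\pi]+2\pi\bZ$, and by
continuity in $[0,\pi]$. Since $\theta(\ell_+)\in2\pi\bZ$, we get
$\theta(\ell_+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
By (P.1), $v$ has a continuous argument $\theta$ on $\cS\setminus\Fix(f)$. The
map $f^*(z):=-f(-z)$ is also a twist, and its displacement $-v(-z)$ has the
continuous argument $\theta(-z)+\pi$. If \eqref{eq:main} fails for $f$ on
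$[a,b]$, then it fails for $f^*$ on $[-b,-a]$. Proposition~\ref{prop:angle},
applied to $f$ and to $f^*$, then gives both
$\theta(\ell_+)-\theta(\ell_-)=-\pi$ and $\theta(\ell_-)-\theta(\ell_+)=-\pi$, a
contradiction.
\end{proof}

\section{Area-preserving recurrent twists}\label{sec:rec}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
If some fixed point is not isolated, there are infinitely many. So assume that
all fixed points, if any, are isolated. Then $m$ has finitely many zeros in each
bounded interval. Let $(a_j)$ be as in Definition~\ref{def:rec}.

\step{1}{Some index is nonzero}
We have $\int_{a_j}^{a_j+1}m\to\int_0^1m>0$, and hence $\int_0^\infty m=\infty$.
On the other hand $M(a_j)\to M(0)$. So \eqref{eq:main} fails on $[0,a_j]$ for
large $j$. By Theorem~\ref{thm:ineq} there is a fixed point $(q_0,p_0)$ of
nonzero index.

\step{2}{Both signs occur}
Choose $a<q_0$ with $m(a)>0$. For large $j$ we have $a+a_j>q_0$, and $v$ has no
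zero on $V_{a+a_j}$. The change of the argument of $v$ along $V_{a+a_j}$ tends
to the change along $V_a$. Both lie in $\pi\bZ$, so they are eventually equal.
Since $v$ has constant direction on $\ell_\pm$, its winding number around the
rectangle $[a,a+a_j]\times[-1,1]$ is then zero. By (P.1) the indices inside add
up to zero. One of them is nonzero, so both signs occur.

\step{3}{Both signs recur}
Let $C$ be a small circle around a fixed point $z$ of nonzero index. For large
$j$, the field $v$ has no zero on $C+(a_j,0)$ and has winding number $\ind(z)$
along it. By (P.1) this circle encloses a fixed point whose index has the sign
of $\ind(z)$. As $a_j\to\infty$, there are infinitely many such points.
\end{proof}

\section{Area-preserving random twists}\label{sec:random}

All that we need from probability is Poincar\'e's recurrence theorem.

\begin{lemma}\label{lem:rec}
Let $A\in\cF$. For almost every $\omega$, the set
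$\{n\in\bZ\mid\tau_n\omega\in A\}$ is empty or unbounded above.
\end{lemma}

\begin{proof}
The events ``this set has largest element $k$'', for $k\in\bZ$, are disjoint and
equally likely. So each has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The displacement $v_\omega$ of $F_\omega$ satisfies
\begin{equation}\label{eq:stat}
v_{\tau_a\omega}(q,p)=v_\omega(q+a,p).
\end{equation}
The null set on which $F_\omega$ is not a twist (or, for the second assertion,
not a ${\rm C}^1$ diffeomorphism) is thus invariant, and we discard it.

Give ${\rm C}(\cS,\bR^2)$ the topology of uniform convergence on compact sets.
It is separable and metrizable, and its Borel sets are generated by the point
evaluations, so $\omega\mapsto v_\omega$ is measurable. Apply
Lemma~\ref{lem:rec} to the events $\{v_\omega\in O\}$, where $O$ runs through a
countable base. We find that, almost surely, every neighborhood of $v_\omega$
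contains $v_{\tau_n\omega}$ for arbitrarily large $n$. By \eqref{eq:stat},
$F_\omega$ is then recurrent, and by Theorem~\ref{thm:rec} it has infinitely
many fixed points.

Now consider the ${\rm C}^1$ case. If $F_\omega$ is recurrent and its fixed
points are isolated, the assertion on traces follows from Theorem~\ref{thm:rec}
and Lemma~\ref{lem:trace}. If some fixed point is not isolated, the trace there
is $2$ by Lemma~\ref{lem:trace}. Let $A$ be the event that $F_\omega$ has a
fixed point of trace $2$ in $[0,1]\times[-1,1]$. It is measurable, since it says
that $|v_\omega|+|\tr {\rm D}F_\omega-2|$ has infimum zero over the rational
points of this rectangle. By Lemma~\ref{lem:rec} and \eqref{eq:stat}, almost
every $F_\omega$ with one fixed point of trace $2$ has infinitely many, and
these satisfy both inequalities.
\end{proof}

\section{Appendix: Recurrent versus periodic}

Three examples show the reach of Theorem~\ref{thm:rec}.

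\medskip\noindent
\textbf{(i)} (\emph{Periodic twists})
If $v(q+1,p)=v(q,p)$, then $f$ is recurrent. So it has either infinitely many
fixed points in a bounded set, or two fixed points with different indices. In
both cases there are two which do not differ by an integer translation. This is
the classical Poincar\'e--Birkhoff Theorem.

\medskip\noindent
\textbf{(ii)} (\emph{Almost periodic twists})
Suppose that $v$ is Bohr almost periodic in $q$, uniformly in $p$, for instance
quasi-periodic. It has arbitrarily large $\delta$-almost periods for every
$\delta>0$, so $f$ is recurrent. Hence \emph{every} such twist has infinitely
many fixed points. In \cite[Appendix~B]{PR} this is obtained only for almost
every map in the closure of the set of translates of $f$.

\medskip\noindent
\textbf{(iii)} (\emph{A twist without fixed points})
Let $k(q):=2+\tanh q$. The vector field $\big(2k(q)p,\;k'(q)(1-p^2)\big)$ on
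$\cS$ is bounded, divergence free and tangent to $\ell_\pm$, and its time-one
map is a twist. This map strictly increases $p$ in the interior of $\cS$, so it
has no fixed point. Thus recurrence cannot be omitted from
Theorem~\ref{thm:rec}.

\end{document}
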